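# Almost Logarithmic Hardness for Minimum Manhattan Networks in Four Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the *minimum Manhattan network problem* (MMN), every two of $n$ given points in $\mathbb R^d$ must be joined by a shortest rectilinear path, and the union of the paths should be as short as possible. In the *generalized* problem (GMMN), only $n$ prescribed pairs must be joined. Both problems have polylogarithmic approximation algorithms in every fixed dimension, while the published hardness factor is $1.00002$.

We show that, already for $d=4$, neither problem has a constant-factor approximation unless P = NP. Neither has an $O(\log^{1-\varepsilon}n)$-approximation unless NP has quasi-polynomial-time algorithms, or an $o(\log n/(\log\log n)^2)$-approximation unless NP has subexponential-time algorithms. The bounds persist if only the segments parallel to one fixed axis are charged. For that objective in four dimensions, the last bound is tight up to powers of $\log\log n$.

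## 1 Introduction

A *Manhattan path*, or *M-path*, is a path of axis-parallel segments that is monotone in every coordinate. Its length is the $L_1$-distance of its endpoints. A *network* is a finite union of axis-parallel segments, and it *M-connects* two points if it contains an M-path between them. The input of MMN is a set of *terminals* in $\mathbb R^d$, and the task is to find a shortest network that M-connects every two of them. The input of GMMN is a set $R$ of terminal pairs, and only these pairs have to be M-connected.

We write $n$ for the number of terminals in MMN and for the number of pairs in GMMN.

The two problems model wiring tasks in which total wire length is to be saved but no connection may take a detour. In the language of geometric spanners, they ask for a lightest Steiner spanner of stretch 1 under the $L_1$-norm. The rectilinear Steiner tree problem, which allows detours, has an approximation scheme in every fixed dimension [1]. We ask how much harder the problem becomes when detours are forbidden.

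**Previous Work.** The study of MMN began with Gudmundsson, Levcopoulos, and Narasimhan [11]. In the plane, the problem is NP-hard [4] and has a 2-approximation, for example by the LP rounding of Chepoi, Nouioua, and Vaxès [3]. The latter paper also introduced GMMN.

For MMN in fixed dimension $d\ge3$, Das, Gansner, Kaufmann, Kobourov, Spoerhase, and Wolff [7] obtained ratio $O(n^\varepsilon)$. Das, Fleszar, Kobourov, Spoerhase, Veeramoni, and Wolff [6] improved this to $O(\log^{d+1}n)$, even for GMMN, and gave an $O(\log n)$-approximation for GMMN in the plane. Masumura, Oki, and Yamaguchi [13] survey later work on special cases.

The only published inapproximability bound that we know of is due to Muñoz, Seibert, and Unger [14]: it is NP-hard to approximate 3D-MMN within $1.00002$. In their conclusion, Das et al. [6] raise the question of stronger lower bounds and suggest that GMMN, being more general, may admit them.

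**Our Contribution.** We answer this question from dimension four on, and we do so for MMN as well.

**Theorem 1.** *Fix $d\ge4$. For both MMN and GMMN in $d$ dimensions, there is no polynomial-time algorithm with approximation ratio*

1. *$O(1)$, unless $\mathrm P=\mathrm{NP}$;*
2. *$O(\log^{1-\varepsilon}n)$ for a fixed $\varepsilon>0$, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(2^{\mathrm{polylog}\,n})$;*
3. *$o(\log n/(\log\log n)^2)$, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(2^{n^\gamma})$ for every $\gamma>0$.*

Hence, unless NP has quasi-polynomial-time algorithms, the best ratio for either problem is $(\log n)^{\Theta(1)}$ for every fixed $d\ge4$. The ratio of [6] can be improved only in its exponent. Our proof does not cover $d=3$.

Our reduction starts from Label Cover and uses coordinates $z,x,y,w$. We think of $z$ as time and shrink the other coordinates until moving in them is almost free. The terminal pairs come in $m$ *levels*, each on its own time scale, and each level alone costs $\Theta(Z)$ for a certain number $Z$. In a yes-instance, one family of curves of total length $O(Z)$ serves all levels.

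In a no-instance, such sharing fails. A path of an earlier level is long and monotone, so its $y$-coordinate is mostly constant on the time scale of a later level. This coordinate encodes a label. A cheap network thus offers only short lists of labels, and these cannot serve the later level. Every level must therefore spend length $\Omega(Z)$ on segments that no earlier level uses or that no later level can use. The total is $\Omega(mZ)$.

Several ingredients are borrowed. The Label Cover instances with many symmetric solutions are those of Feige, Halldórsson, Kortsarz, and Srinivasan [10]. Soundness in terms of pairwise agreement goes back to Feige [9]. Multi-level compositions were used for other network design problems by Halperin and Krauthgamer [12] and by Chuzhoy, Gupta, Naor, and Sinha [5]. We read the digits of $w$ and $y$ in opposite orders, as in the bit-reversal point sets of discrepancy theory [8].

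We treat GMMN in Section 2 and MMN in Section 3. Appendix A supplies the Label Cover instances, and Appendix B chooses $m$ and derives Theorem 1. Appendix C gives a nearly matching algorithm for the objective that charges only one axis.

## 2 Hardness of GMMN in Four Dimensions

This section constructs GMMN instances with a gap of $\Omega(m)$. We state the source problem in Section 2.1 and build the instance in Section 2.2. Sections 2.3 and 2.4 analyze yes- and no-instances. We write $[a]=\{0,\dots,a-1\}$.

### 2.1 Label Cover

An instance consists of vertex sets $U$ and $V=[K]$ with $|U|=K$, label sets $\Sigma$ and $\Lambda$, bijections $\mu_i\colon V\to U$ for $i\in[D]$, and *projections* $\pi_{i,v}\colon\Sigma\to\Lambda$. We set $q=|\Sigma|$ and fix linear orders on $U$, $\Sigma$, and $\Lambda$.

It is a *yes-instance* if there are maps $f_c\colon U\to\Sigma$ and $\lambda_c\colon V\to\Lambda$, for $c\in[q]$, such that

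- **(Y1)** $\pi_{i,v}(f_c(\mu_i(v)))=\lambda_c(v)$ for all $c,i,v$, and
- **(Y2)** for every $u\in U$, the map $c\mapsto f_c(u)$ is a bijection from $[q]$ to $\Sigma$.

It is a *no-instance* if, for any two maps $f,f'\colon U\to\Sigma$ and independent uniform $v,i,i'$,

$$\Pr\big[\pi_{i,v}(f(\mu_i(v)))=\pi_{i',v}(f'(\mu_{i'}(v)))\big]\le\frac1{2000m^2}.\tag{N}$$

The following lemma is a consequence of known results; see Appendix A.

**Lemma 1.** *Given a 3SAT formula of size $\nu$ and an integer $m\ge2$, we can construct in time $K^{O(1)}$ a Label Cover instance such that $K$ and $q$ are even,*

$$m^4\le K\le\nu^{O(\log m)},\qquad\text{and}\qquad D,\,q,\,|\Lambda|\le K.$$

*It is a yes-instance if the formula is satisfiable and a no-instance otherwise.*

### 2.2 Main Construction

We use the parameters

$$h=10|\Lambda|,\quad Q=hKq,\quad P=D^{10},\quad E=160mQq,\quad T=EP+h-1,\quad G=mT,$$

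all of which are $K^{O(1)}$. Our unit of cost is $Z=(GQT)^m$. Tuples are always ordered lexicographically.

**The schedule.** A *row* is a triple $r=(j,u,\sigma)\in[h]\times U\times\Sigma$, and $j$ is its *layer*. There are $Q$ rows. The schedule has $T$ *steps* $\tau\in[T]$.

In step $\tau$, the rows of layer $j$ take part in *round* $t=\tau-j$. So round $t$ is *active* in those of the steps $t,\dots,t+h-1$ that lie in $[T]$, and it visits the layers in order. The rounds $t\in[EP]$ visit all layers. We divide these rounds into $E$ *epochs*; epoch $e\in[E]$ consists of the rounds $eP,\dots,eP+P-1$.

Write $t\bmod P$ with ten digits in base $D$, and let $i(t,j)$ be the digit in position $j\bmod10$. If $t$ is uniform in an epoch and $0<j'-j<10$, then $i(t,j)$ and $i(t,j')$ are independent and uniform in $[D]$.

The *slot* of row $r=(j,u,\sigma)$ in step $\tau$ is

$$\mathrm{slot}(\tau,r)=\big(t,\ v,\ \pi_{i,v}(\sigma),\ (-1)^vj,\ \sigma\big),\qquad\text{where } t=\tau-j,\ \ i=i(t,j),\ \ v=\mu_i^{-1}(u).$$

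A slot determines both $\tau$ and $r$. For a fixed row, the slot increases with $\tau$.

**The coordinates.** Each coordinate is a word of $m$ digits, numbered $1,\dots,m$, over an ordered alphabet. We identify a word with its lexicographic rank, starting from 0.

| Coordinate | Digit | Range | Most significant digit |
|---|---|---|---|
| $z$ | $\tau$ | $\tau\in[T]$ | $1$ |
| $x$ | $(-g,\text{ a slot})$ | $-T\le g<G+T$ | $1$ |
| $y$ | $(g,\text{ a row})$ | $-T\le g<G+T$ | $1$ |
| $w$ | $(c,\,(-1)^cj,\,u,\,g)$ | $c\in[q],\ j\in[h],\ u\in U,\ -T\le g<G$ | $m$ |

We call $g$ the *copy*. The copies and the alternating signs are there for the sake of Section 3. The alphabet of $w$ has size $W=(1+1/m)GQ$, so $W^m<3(GQ)^m$.

Time is continuous: the $z$-word of rank $a$ stands for the interval $[a,a+1)$. Fixing the first $k$ digits of $z$ gives a *level-$k$ step*, a half-open interval of length $T^{m-k}$.

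**The cells.** A *level-$k$ cell* is specified by triples $(\tau_a,g_a,r_a)$ for $a=1,\dots,k$, where $g_a\in[G]$. It consists of all points whose $z$-, $x$-, and $y$-digits in each position $a\le k$ are

$$\tau_a,\qquad(-g_a,\mathrm{slot}(\tau_a,r_a)),\qquad\text{and}\qquad(g_a,r_a).$$

The coordinate $w$ is unrestricted. There is one level-0 cell, which contains everything. We write $(H;\tau,g,r)$ for the cell obtained by appending a triple to the cell $H$.

Distinct cells of one level have disjoint $x$-ranges. A cell is also determined by its time interval together with its $y$-prefix.

**The boxes.** Let $1\le\ell\le m$. A *level-$\ell$ block* $\beta$ is the interval of $w$-values obtained by fixing the digits $m,\dots,\ell+1$ and the first entry $c$ of digit $\ell$. The block is *even* if $c$ is even.

Take a level-$(\ell-1)$ cell $H$, called the *host*, a copy $g\in[G]$, a round $t\in[EP]$, a vertex $v\in V$, and a level-$\ell$ block $\beta$. The *level-$\ell$ box* $B(H,g,t,v,\beta)$ is the product of the following four intervals:

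- the closure of the time covered by the level-$\ell$ steps $t,\dots,t+h-1$ of $H$;
- the $x$-values that have the prefix of $H$ and whose digit $\ell$ begins with $(-g,t,v)$;
- the $y$-values that have the prefix of $H$ and whose digit $\ell$ begins with $g$;
- the block $\beta$.

During step $t+j$, the box meets exactly $q$ level-$\ell$ cells, namely

$$\big(H;\ t+j,\ g,\ (j,\mu_{i(t,j)}(v),\sigma)\big)\qquad\text{for }\sigma\in\Sigma.\tag1$$

A box is *even* if both $v$ and $\beta$ are even. **The instance $R$ has one terminal pair for each even box: its lower corner and its upper corner.**

The boxes of one level are pairwise disjoint, since any two have disjoint $x$-ranges or disjoint $w$-ranges. Let $A_\ell$ be the total duration of the even level-$\ell$ boxes. Counting hosts, copies, rounds, vertices, and blocks gives

$$A_\ell=(TGQ)^{\ell-1}\cdot G\cdot EP\cdot\frac K2\cdot\frac{qW^{m-\ell}}2\cdot hT^{m-\ell}=\frac{EP}{4T}\,(GQ)^\ell\,W^{m-\ell}\,T^m.$$

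Since $T/2\le EP\le T$, we obtain

$$Z/8\le A_\ell\le Z.\tag2$$

Finally, at each integer time $0,\dots,T^m$, consider the full three-dimensional grid graph on all values $(x,y,w)$. We call these grids the *cross-sections*. We scale $x$, $y$, and $w$ by a common factor so that the cross-sections have total length 1. We keep describing points by their unscaled coordinates.

### 2.3 Connecting the Pairs of a Yes-Instance

Suppose that we are given a yes-instance. We define a *curve* for every word $w$ and every $b\in\{0,1\}$. Let digit $k$ of $w$ be $(c_k,(-1)^{c_k}j_k,u_k,g_k)$, and set $r_k=(j_k,u_k,f_{c_k}(u_k))$. The $w$-coordinate of the curve is constantly $w$. During the unit time interval with digits $\tau_1,\dots,\tau_m$, its $x$- and $y$-digits in position $k$ are

$$\big(-(g_k+b\tau_k),\ \mathrm{slot}(\tau_k,r_k)\big)\qquad\text{and}\qquad(g_k+b\tau_k,\ r_k).$$

When time advances, the most significant time digit that changes increases. Hence a curve with $b=0$ has constant $y$ and nondecreasing $x$. A curve with $b=1$ has nondecreasing $y$ and nonincreasing $x$.

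Let $N_0$ consist of the cross-sections and the unit $z$-segments of all curves. Its length is at most $2W^mT^m+1\le7Z$. The cross-sections allow any monotone move in $(x,y,w)$ at any integer time.

**Lemma 2.** *Every box $B(H,g,t,v,\beta)$, even or not, contains an M-path of $N_0$ that spans the whole duration of the box. As time increases along this path,*

- *$y$ is nondecreasing;*
- *$x$ is nondecreasing if $v$ is even and nonincreasing if $v$ is odd;*
- *$w$ is nondecreasing if $\beta$ is even and nonincreasing if $\beta$ is odd.*

*Proof.* Let $\ell$ be the level of the box, let $c$ be the entry fixed by $\beta$, and let $b=v\bmod2$. For each $j\in[h]$, we define a word $w^{(j)}$ and follow the curve $(w^{(j)},b)$ during step $t+j$ of $H$.

The digits $m,\dots,\ell+1$ of $w^{(j)}$ are those of $\beta$. Digit $\ell$ is

$$\big(c,\ (-1)^cj,\ u,\ g-b(t+j)\big),\qquad\text{where } u=\mu_{i(t,j)}(v).$$

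For $k<\ell$, let $(\tau_k,g_k,(j_k,u_k,\sigma_k))$ be the $k$-th triple of $H$. By (Y2), there is a $c_k$ with $f_{c_k}(u_k)=\sigma_k$. Digit $k$ is $(c_k,(-1)^{c_k}j_k,u_k,g_k-b\tau_k)$. All these digits belong to the alphabet of $w$.

During step $t+j$, this curve lies in the cell $(H;t+j,g,(j,u,f_c(u)))$. By (Y1), the slot of this cell is

$$\big(t,\ v,\ \lambda_c(v),\ (-1)^vj,\ f_c(u)\big).$$

So the curve lies in the box during this step, and by the choice of $b$ it has the required monotonicity.

When we pass from $j$ to $j+1$, the most significant entry that changes is $(-1)^vj$ in $x$, $j$ in $y$, and $(-1)^cj$ in $w$. Each changes in the required direction. We join consecutive pieces within the cross-sections. ∎

For an even box, all coordinates are nondecreasing along this path. The cross-sections extend it to the lower and the upper corner. This proves the following.

**Lemma 3.** *For a yes-instance, $N_0$ is a feasible solution to $R$ of length at most $7Z$.*

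### 2.4 Bounding the Cost of a No-Instance

Now suppose that we are given a no-instance. Assume, for a contradiction, that $R$ has a feasible solution whose $z$-parallel segments have total length $L<mZ/32$.

Fix an M-path for every pair. At all but finitely many times in the duration of its box, the path has a unique point, and this point lies on a $z$-parallel segment. Discard the exceptional times and the two end times, and round the unscaled $x$-, $y$-, and $w$-coordinates down to integers. We call the resulting subset of $\mathbb R\times\mathbb Z^3$ the *trace* of the pair. It lies in the box of the pair, and its coordinates are nondecreasing in time.

We measure subsets of $\mathbb R\times\mathbb Z^3$ by their total length $\|\cdot\|$. Let $S_\ell$ be the union of the level-$\ell$ traces, and let $S=\bigcup_\ell S_\ell$. Rounding can only merge segments, so $\|S\|\le L$. The boxes of one level are disjoint, so $\|S_\ell\|=A_\ell$.

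A point of $S_\ell$ is *new* at level $\ell$ if it is not in $S_1\cup\dots\cup S_{\ell-1}$. It is *lost* at level $\ell$ if it lies in no level-$\ell$ cell. A point is new at no more than one level. It is also lost at no more than one level, because the cells are nested and every point of $S_\ell$ lies in a level-$(\ell-1)$ cell. We will show that half of each $S_\ell$ is new or lost.

Fix $\ell$. Consider a host $H$ of level $\ell-1$, a copy $g\in[G]$, an even level-$\ell$ block $\beta$, an epoch $e$, and a row $r=(j,u,\sigma)$. Their *window* is the set of points such that

- $z$ lies in one of the level-$\ell$ steps $eP+j,\dots,eP+j+P-1$ of $H$,
- $y$ has the prefix of $H$ followed by $(g,r)$, and
- $w\in\beta$.

The windows are pairwise disjoint and have duration $PT^{m-\ell}$. By (1), every point of $S_\ell$ that is not lost lies in a window. A window is *full* if it contains a point of $S$ at all but finitely many times of its duration.

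We first bound the use of full windows. This is the only step that needs (N).

**Lemma 4.** *The points of $S_\ell$ that are not lost and lie in full windows have total length at most $2A_\ell/5$.*

*Proof.* The *list* of a tuple $(H,g,\beta,e,j,u)$ is the set of labels $\sigma$ whose window is full. The number of tuples, multiplied by the duration of a window, is $2A_\ell$. Every full window contributes at least its duration to $\|S\|$. By (2), the average list size is therefore at most $L/(2A_\ell)<m/8$. Call a list *short* if it has at most $3m$ labels.

Choose an even level-$\ell$ box $B(H,g,t,v,\beta)$ uniformly at random, and let $e$ be the epoch of $t$. For $j\in[h]$, let $\Sigma_j$ be the list of $(H,g,\beta,e,j,\mu_{i(t,j)}(v))$. Each $\mu_i$ is a bijection, and $v$ is uniform on half of $V$. Hence the expectation of $\sum_j|\Sigma_j|$ is at most $hm/4$. The expected number of layers whose list is not short is thus at most $h/12$.

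Say that layers $j$ and $j'$ *agree* if $0<j'-j<10$, both lists are short, and

$$\pi_{i(t,j),v}(\Sigma_j)\cap\pi_{i(t,j'),v}(\Sigma_{j'})\ne\emptyset.$$

Fix $j$ and $j'$ with $0<j'-j<10$, and condition on $H,g,\beta,e$. There are $3m$ maps $U\to\Sigma$ that together attain every label in every short list of layer $j$, and likewise for $j'$. The indices $i(t,j)$ and $i(t,j')$ are independent and uniform. Restricting $v$ to be even at most doubles a probability. By (N) and a union bound, $j$ and $j'$ agree with probability at most

$$2\cdot\frac{(3m)^2}{2000m^2}=0.009.$$

There are at most $9h$ candidate pairs, so the expected number of agreeing pairs is less than $h/10$.

Call layer $j$ *served* if, during step $t+j$, the trace of our box meets one of the cells (1) with $\sigma\in\Sigma_j$. Only the steps of served layers contribute to the length that we want to bound.

List the served layers with short lists in increasing order, and choose one such cell for each. The slots of these cells all begin with $(t,v)$, and their third entries are the projections of the chosen labels. Since $x$ is nondecreasing along the trace, these projections form a nondecreasing sequence in $\Lambda$.

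Among consecutive layers in this sequence, at most $|\Lambda|-1$ pairs have different projections, and at most $h/10$ pairs are ten or more layers apart. All other consecutive pairs agree. So the expected number of served layers is at most

$$\frac h{12}+|\Lambda|+\frac h{10}+\frac h{10}<\frac{2h}5.$$

Each layer accounts for a $1/h$ fraction of the duration of the box, and the lemma follows. ∎

Next we show that the traces of earlier levels spend little time in the remaining windows.

**Lemma 5.** *The points of $S_\ell$ that are neither new nor lost and lie in windows that are not full have total length at most $A_\ell/10$.*

*Proof.* Each such point lies on a trace of some level $\ell'<\ell$. Fix such a trace $\Gamma$, and let $\Delta$ be its duration.

Within any one cell $H$, the trace $\Gamma$ meets cells $(H;\tau,g,r)$ of at most one copy $g$. Indeed, a larger copy has larger $y$ and smaller $x$, while both coordinates are nondecreasing along $\Gamma$.

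For $k\ge\ell'$, let $a_k$ be the number of level-$k$ cells that $\Gamma$ meets, and let $s_k=\Delta/T^{m-k}$ be the number of level-$k$ steps in its duration. We claim that

$$a_k\le q\,s_k.\tag3$$

For $k=\ell'$, this follows from (1). Let $k>\ell'$. By the previous paragraph, the level-$k$ cells that $\Gamma$ meets have at most $Qa_{k-1}$ distinct $y$-prefixes. The step and the $y$-prefix are both nondecreasing along $\Gamma$, and together they determine the cell. By induction,

$$a_k\le s_k+Qa_{k-1}\le s_k\,(1+Qq/T)\le q\,s_k.$$

This proves (3).

There are at most $Qa_{\ell-1}$ triples $(H,g,r)$ for which $\Gamma$ meets a level-$\ell$ cell $(H;\tau,g,r)$. Fix one of them. Since $\ell'<\ell$, the $w$-coordinate of $\Gamma$ stays in a single level-$\ell$ block. If that block is odd, $\Gamma$ meets no window at all.

Otherwise, consider the times at which the $y$-coordinate of $\Gamma$ has the prefix of $H$ followed by $(g,r)$. By monotonicity they form an interval, up to finitely many points. The windows of this triple and this block are consecutive in time, and each one whose duration lies within the interval is full. So $\Gamma$ meets at most two of them that are not full.

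By (3), the contribution of $\Gamma$ is at most

$$Qa_{\ell-1}\cdot2PT^{m-\ell}\le\frac{2PQq}{T}\,\Delta\le\frac{\Delta}{80m}.$$

By (2), all traces together have duration at most $mZ$. The total is thus at most $Z/80\le A_\ell/10$. ∎

By Lemmas 4 and 5, the points that are new or lost at level $\ell$ have total length at least $A_\ell/2\ge Z/16$. When we sum over all levels, each point of $S$ is counted at most twice. Hence $2L\ge mZ/16$, contrary to our assumption. We have shown the following.

**Lemma 6.** *For a no-instance, the $z$-parallel segments of every feasible solution to $R$ have total length at least $mZ/32$.*

## 3 Generalization to All Pairs

Let $X$ be the set of all terminals of $R$. Every solution to the MMN instance $X$ also solves $R$, so Lemma 6 applies to it. This section shows that, for a yes-instance, additional length $Z$ suffices to M-connect *all* pairs of $X$. Together with Lemmas 3 and 6, this gives the gap from which Theorem 1 follows.

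**Theorem 2.** *There is a constant $m_0$ such that the following holds for all $m\ge m_0$. For a yes-instance, the GMMN instance $R$ and the MMN instance $X$ both have optimum at most $8Z$. For a no-instance, both have optimum at least $mZ/32$.*

Two terminals of the same host, copy, and round will be connected by Lemma 2. Any other two terminals will need just one $z$-parallel segment. We place these segments in Section 3.1 and check feasibility in Section 3.2.

### 3.1 Placing Additional Segments

The *plane* of a terminal $p$ is given by $y=y(p)$ and $w=w(p)$. For a level-$\ell$ terminal, the plane depends only on the $y$-prefix of the host, on the copy, on the block, and on whether $p$ is a lower or an upper corner. So the number of planes of level $\ell$ is at most

$$2\cdot(GQ)^{\ell-1}\cdot G\cdot\frac{qW^{m-\ell}}2\le\frac{3(GQ)^m}{hK}.\tag4$$

Fix one such plane. Let its $y$-value begin with the digits $(g_1,r_1),\dots,(g_{\ell-1},r_{\ell-1})$, followed by a digit of copy $g_\ell$.

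For every $k\in\{1,\dots,\ell\}$ and every level-$(k-1)$ cell $C$ with this $y$-prefix, consider the $x$-values that have the prefix of $C$ followed by a digit of copy $g_k$. They form an interval $I$, which is divided into consecutive subintervals, one for each round. We add three kinds of closed $z$-parallel segments to the plane.

- **(a)** At both ends of $I$, we add a segment for the whole duration of $C$.
- **(b)** We split the sequence of rounds into two halves. At the first $x$-value of the second half, we add a segment for the time during which some round of the sequence is active in $C$. We recurse on both halves until single rounds remain.
- **(c)** If $k<\ell$, then for every $\tau\in[T]$ we add segments at both ends of the $x$-range of the cell $(C;\tau,g_k,r_k)$. They last for the time during which the round of that cell is active in $C$.

We measure these segments in level-$k$ steps. Kind (a) has length $2T$, and kind (c) has length at most $2hT$. There are fewer than $2T$ rounds, each active for at most $h$ steps. So kind (b) has length at most $2hT$ at each of its $O(\log T)$ recursion depths.

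The total is $O(h\log T)$ times the duration of $C$. For fixed $k$, the cells $C$ have disjoint durations. Hence one plane receives length $O(mh\,T^m\log T)$. By (4), the planes of all $m$ levels together receive length

$$O\!\left(\frac{m^2\log T}{K}\right)\cdot Z.$$

Since $T=K^{O(1)}$ and $K\ge m^4$, the first factor tends to zero as $m$ grows. We record the result.

**Lemma 7.** *If $m$ exceeds a suitable absolute constant, the additional segments have total length at most $Z$.*

### 3.2 Connecting Arbitrary Terminals

Let $p$ and $p'$ be terminals of levels $\ell\ge\ell'$. Suppose that the plane of $p$ contains an additional segment that covers the times $z(p)$ and $z(p')$ and whose $x$-value lies weakly between $x(p)$ and $x(p')$. Then $p$ and $p'$ are M-connected. We move from $p$ to the segment in a cross-section, follow the segment, and move to $p'$ in another cross-section. We call such a segment *suitable*.

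Let $k\le\ell'$ be maximal such that the hosts of $p$ and $p'$ lie in a common level-$(k-1)$ cell $C$. Digit $k$ of $x(p)$ specifies a copy $g$ and a round $t$. They are those of the box of $p$ if $k=\ell$, and otherwise those of the level-$k$ cell containing the host of $p$. In either case, $z(p)$ lies in the closure of the time during which round $t$ is active in $C$. Define $g'$ and $t'$ for $p'$ in the same way. There are four cases.

*Case 1: $g\ne g'$.* Then $x(p)$ lies in the interval $I$ of copy $g$, and $x(p')$ does not. One of the two segments of kind (a) is suitable.

*Case 2: $g=g'$ and $t\ne t'$.* The segment of kind (b) for the split that separates $t$ from $t'$ is suitable.

*Case 3: $g=g'$, $t=t'$, and $k<\ell$.* Let $J$ be the $x$-range of the level-$k$ cell that contains the host of $p$. If $k<\ell'$, the host of $p'$ lies in a different level-$k$ cell, so $x(p')\notin J$. If $k=\ell'$, then $x(p')$ is the smallest or the largest word with its first $k$ digits. In both situations, $x(p')$ is not strictly between the ends of $J$. Hence one of the two segments of kind (c) at these ends is suitable.

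*Case 4: $g=g'$, $t=t'$, and $k=\ell=\ell'$.* Now $p$ and $p'$ are corners of even boxes $B(C,g,t,v,\beta)$ and $B(C,g,t,v',\beta')$. Two lower corners, or two upper corners, lie in the same cross-section. So we may assume that $p$ is a lower corner and $p'$ an upper corner.

Set $v^*=v$ if $v'\ge v$, and $v^*=v-1$ otherwise. In the second situation, $v^*$ is odd and lies strictly between $v'$ and $v$, because both of these are even.

Similarly, set $\beta^*=\beta$ unless $\beta'$ precedes $\beta$, in which case let $\beta^*$ be the block immediately before $\beta$. Even and odd blocks alternate, as $q$ is even. So in the second situation, $\beta^*$ is odd and lies strictly between $\beta'$ and $\beta$.

The box $B(C,g,t,v^*,\beta^*)$ lies in the bounding box of $p$ and $p'$ and has the same duration. In each coordinate, the path of Lemma 2 through this box moves in the direction from $p$ to $p'$. The cross-sections extend it to an M-path between the two terminals.

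The four cases yield the following lemma, which completes the proof of Theorem 2.

**Lemma 8.** *For a yes-instance, $N_0$ together with the additional segments M-connects every two terminals of $X$.*

## 4 Conclusion and Open Problems

We have shown that MMN and GMMN are hard to approximate within an almost logarithmic factor in four dimensions. The guarantee of the divide-and-conquer algorithm of Das et al. [6] is therefore of the right polylogarithmic form for every fixed $d\ge4$.

The main remaining case is $d=3$. Our construction uses $z$ for the cost, $y$ to store labels, $x$ to compare them, and $w$ to give all levels the same weight. We do not see how to merge two of these roles.

For $d=4$, we have not determined the exact exponent of $\log n$. By Appendix C, an exponent above 1 cannot be proved by charging the segments of a single direction, as we do. Does 4D-GMMN have a $(\log n)^{1+o(1)}$-approximation?

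## References

1. S. Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. *J. ACM* 45(5), 1998.
2. B. Aronov, E. Ezra, M. Sharir. Small-size ε-nets for axis-parallel rectangles and boxes. *SIAM J. Comput.* 39(7), 2010.
3. V. Chepoi, K. Nouioua, Y. Vaxès. A rounding algorithm for approximating minimum Manhattan networks. *Theor. Comput. Sci.* 390(1), 2008.
4. F. Y. L. Chin, Z. Guo, H. Sun. Minimum Manhattan network is NP-complete. *Discrete Comput. Geom.* 45(4), 2011.
5. J. Chuzhoy, A. Gupta, J. Naor, A. Sinha. On the approximability of some network design problems. *ACM Trans. Algorithms* 4(2), 2008.
6. A. Das, K. Fleszar, S. Kobourov, J. Spoerhase, S. Veeramoni, A. Wolff. Polylogarithmic approximation for generalized minimum Manhattan networks. arXiv:1203.6481, 2012. Journal version: Approximating the generalized minimum Manhattan network problem, *Algorithmica* 80(4), 2018.
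7. A. Das, E. R. Gansner, M. Kaufmann, S. Kobourov, J. Spoerhase, A. Wolff. Approximating minimum Manhattan networks in higher dimensions. *Algorithmica* 71(1), 2015.
8. J. Dick, F. Pillichshammer. *Digital Nets and Sequences.* Cambridge University Press, 2010.
9. U. Feige. A threshold of ln n for approximating set cover. *J. ACM* 45(4), 1998.
10. U. Feige, M. M. Halldórsson, G. Kortsarz, A. Srinivasan. Approximating the domatic number. *SIAM J. Comput.* 32(1), 2002.
11. J. Gudmundsson, C. Levcopoulos, G. Narasimhan. Approximating a minimum Manhattan network. *Nordic J. Comput.* 8(2), 2001.
12. E. Halperin, R. Krauthgamer. Polylogarithmic inapproximability. *Proc. STOC*, 2003.
13. Y. Masumura, T. Oki, Y. Yamaguchi. Dynamic programming approach to the generalized minimum Manhattan network problem. arXiv:2004.11166, 2020.
14. X. Muñoz, S. Seibert, W. Unger. The minimal Manhattan network problem in three dimensions. *Proc. WALCOM*, 2009.
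15. R. Raz. A parallel repetition theorem. *SIAM J. Comput.* 27(3), 1998.

# Appendix

## A Constructing the Label Cover Instance

We derive Lemma 1 from two published theorems.

- **Gap 3-coloring [10].** There are a constant $\psi<1$ and a polynomial-time reduction from 3SAT to 5-regular graphs with the following property. A satisfiable formula yields a 3-colorable graph. An unsatisfiable formula yields a graph in which every 3-coloring properly colors at most a $\psi$-fraction of the edges.
- **Parallel repetition [15].** If a two-prover one-round game has value at most $1-\delta$, where $\delta>0$, then its $r$-fold product has value at most $2^{-\alpha r}$. Here $\alpha>0$ depends only on $\delta$ and on the sizes of the answer sets.

*Proof of Lemma 1.* Let the graph have $\nu'=\nu^{O(1)}$ vertices. Since it is 5-regular, $\nu'$ is even and at least 6.

Form a bipartite graph with two copies of each edge on the left and five copies of each vertex on the right. Join every copy of an edge to every copy of its two endpoints. Both sides have $5\nu'$ vertices and the graph is 10-regular, so it splits into ten perfect matchings.

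A left label is one of the six proper colorings of the edge. A right label is a color. The projections read off the color of the endpoint.

Suppose that the formula is unsatisfiable, and consider any labeling. Each of the five copies of the vertex set carries a 3-coloring in which at least a $(1-\psi)$-fraction of the edges is monochromatic. Each copy of such an edge violates one of its two constraints with that coloring. Hence the game has value at most $1-(1-\psi)/2$.

Take the $r$-fold product, where $r=O(\log m)$ is chosen so that $r\ge\log_2m$ and $2^{-\alpha r}\le1/(2000m^2)$. The bijections $\mu_i$ are the products of the perfect matchings. Then $K=(5\nu')^r\ge30^r$, $D=10^r$, $q=6^r$, and $|\Lambda|=3^r$, which gives the size and parity claims.

For an unsatisfiable formula, fix $f$, $f'$, and $i'$, and label each $v\in V$ by $\pi_{i',v}(f'(\mu_{i'}(v)))$. Together with $f$, this is a strategy for the product game. Its success probability is the probability in (N) conditioned on $i'$. Thus (N) holds.

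For a satisfiable formula, fix a proper coloring and identify $[q]$ with the $r$-tuples of permutations of the three colors. Let $f_c$ and $\lambda_c$ apply, in each of the $r$ components, the corresponding permutation to the fixed coloring. This gives (Y1). Exactly one permutation maps a given ordered pair of distinct colors to another given one, which gives (Y2). ∎

## B Running Time Analysis

All four alphabets have size $K^{O(1)}$. So $R$, $X$, the number $Z$, and the scaling factor can be computed in time $K^{O(m)}=2^{O(m\log m\log\nu)}$. There are at least $2^m$ disjoint even boxes of level 1. For both problems, therefore,

$$m\le\log_2n=O(m\log m\log\nu).\tag5$$

For $d>4$, we append zero coordinates. This does not change the optimum, because an M-path stays in the bounding box of its endpoints.

*Proof of Theorem 1.* By Lemma 1 and Theorem 2, a polynomial-time algorithm whose ratio on our instances is less than $m/256$ decides 3SAT in time $2^{O(m\log m\log\nu)}$. It remains to choose $m$.

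1. For a constant ratio, let $m$ be a sufficiently large constant. The running time is polynomial in $\nu$.
2. For ratio $O(\log^{1-\varepsilon}n)$, where we may assume $\varepsilon<1$, let $m=\lceil\log^{2/\varepsilon}\nu\rceil$. By (5), $\log n=O(m^{1+\varepsilon/2}\log m)$, so the ratio is $o(m)$. The running time is quasi-polynomial in $\nu$.
3. For ratio $o(\log n/(\log\log n)^2)$, let $m=\lceil\nu^\gamma\rceil$ for an arbitrarily small constant $\gamma>0$. By (5), $\log n=O(m\log^2m)$ and $\log\log n\ge\log m$, so the ratio is again $o(m)$. The running time is $2^{O(\nu^\gamma\log^2\nu)}$. ∎

## C Tightness for a Single Charged Direction

Call the total length of the $z$-parallel segments of a network its *$z$-length*. Lemma 6 bounds the $z$-length, so Theorem 1 also holds when $z$-length is the objective. The following observation shows that, in four dimensions, the approximation threshold of this objective is $\log n$ up to powers of $\log\log n$, if the upper bound may use randomization.

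The proof combines the median recursion of [6] with the use of piercing sets in [7]. It also uses a result of Aronov, Ezra, and Sharir [2]: a minimum set of points piercing $n$ axis-parallel boxes in $\mathbb R^3$ can be approximated within $O(\log\log n)$ in expected polynomial time.

**Observation 1.** *The minimum $z$-length of a solution to a 4D-GMMN instance, and hence to a 4D-MMN instance, can be approximated within $O(\log n\log\log n)$ in expected polynomial time.*

*Proof.* Pairs with equal $z$-coordinates cost nothing, so we ignore them.

First suppose that the $z$-range $[z_1,z_2]$ of every pair contains 0. Let group $i$ consist of the pairs with $2^{i-1}<\max(-z_1,z_2)\le2^i$. Let $\kappa_i$ be the least number of points that pierce the projections of their bounding boxes to $(x,y,w)$-space.

For almost every $z\in(2^{i-2},2^{i-1})$, the $z$-parallel segments of an optimum solution at heights $z$ and $-z$ together pierce all these projections. Hence the optimum is at least $\sum_i2^{i-2}\kappa_i$.

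We pierce group $i$ with $O(\kappa_i\log\log n)$ points and erect at each of them a segment from $z=-2^i$ to $z=2^i$. The two terminals of a pair reach such a segment without moving in $z$, which is free. This is an $O(\log\log n)$-approximation.

For a general instance, solve in this way the pairs whose $z$-range contains the median $z$-coordinate. Then recurse on the pairs entirely below it and on those entirely above it. The recursion has depth $O(\log n)$. Subinstances at the same depth occupy disjoint $z$-ranges, so their optima sum to at most the overall optimum. ∎
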